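\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\vi}{${\sf {(i)}}\;$}
\newcommand{\vii}{${\sf {(ii)}}\;$}
\newcommand{\viii}{${\sf {(iii)}}\;$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\setlength{\parindent}{6mm}
\setlength{\parskip}{3pt plus 5pt minus 0pt}

\centerline{\Large {\textbf{A counting proof of freeness and duality}}}
\vskip 1mm
\centerline{\Large {\textbf{for $m$-quasiinvariants of a Coxeter group}}}
\vskip 4mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\footnotesize{
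To a finite Coxeter group $W$ acting on $V$, and a nonnegative integer
multiplicity function $m$, Chalykh and Veselov \cite{CV} attached the
algebra $Q_m$ of {\it $m$-quasiinvariants}, which lies between $\C[V]^W$
and $\C[V]$. Feigin and Veselov \cite{FV} conjectured, and Etingof and
Ginzburg \cite{EG} proved, that $Q_m$ is free over $\C[V]^W$ and
Gorenstein. The earlier proofs depend on the Baker-Akhiezer function or on
the representation theory of Cherednik and Hecke algebras. We give a short
elementary proof of both statements, for all $W$ and $m$. It consists of
one calculation with a Dunkl operator, a count of dimensions of irreducible
representations of $W$, and a comparison of degrees in two determinants.}
\end{abstract}

\section{Definitions and main results}

Throughout, $W$ is a group of finite order $N$, generated by orthogonal
reflections of an $n$-dimensional Euclidean space $V$. We write $\Sigma$
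for its set of reflections. For $s\in\Sigma$, we choose a linear form
$\alpha_s$ of length one vanishing on the mirror of $s$. A point of $V$ is
{\it regular} if it lies on no mirror. The group acts on the algebra
$\C[V]$ of complex polynomials by ${}^wq(x)=q(w^{-1}x)$, and we put
$A=\C[V]^W$. The degree $j$ part of a graded space $M$ is denoted by
$M\langle j\rangle$, and the Poincar\'e series of $M$ by $P_M(t)$.

Fix integers $m_s\ge 0$, $s\in\Sigma$, depending only on the conjugacy class
of $s$. The {\it $m$-quasiinvariants} are the elements of
$$
Q_m=\{q\in\C[V]\ :\ \alpha_s^{2m_s+1}\text{ divides }q-{}^sq
\text{ for all }s\in\Sigma\}.
$$
This is a graded $W$-stable subalgebra of $\C[V]$ containing $A$. Let $A_+$
be the ideal of invariants without constant term, and set
$$
I_m=A_+Q_m,\qquad R_m=Q_m/I_m,\qquad d=\sum_{s\in\Sigma}(2m_s+1).
$$

We prove the following two theorems of Etingof and Ginzburg \cite{EG}.

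\begin{theorem}\label{free}
The $A$-module $Q_m$ is free of rank $N$, and $\dim R_m=N$. If $T$ is a
graded subspace with $Q_m=T\oplus I_m$, then multiplication
$A\otimes T\to Q_m$ is an isomorphism of graded $A$-modules.
\end{theorem}

\begin{theorem}\label{gor}
\vi $\dim R_m\langle d\rangle=1$.

\vii For every $j$, the product
$R_m\langle j\rangle\times R_m\langle d-j\rangle\to R_m\langle d\rangle$
is a perfect pairing. Hence $P_{R_m}(t)=t^dP_{R_m}(t^{-1})$, and $R_m$ is a
Gorenstein algebra.

\viii $Q_m$ is a Gorenstein algebra.
\end{theorem}

The only results on reflection groups that we quote are the following
classical ones.

\begin{itemize}
\item[(C1)] (\cite{Ch}) The algebra $A$ is a polynomial ring on $n$
homogeneous generators, of degrees $d_1,\dots,d_n$. There is a graded
$W$-stable subspace $H\subset\C[V]$, isomorphic to the regular
representation, such that multiplication $A\otimes H\to\C[V]$ is bijective.
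\item[(C2)] (\cite{Hu}, 3.9 and 3.13) One has $\sum_i(d_i-1)=|\Sigma|$,
and $\prod_s\alpha_s$ transforms under $W$ by the character $\det$.
\end{itemize}

Theorem \ref{free} is proved in Sections 2--4, and Theorem \ref{gor} in
Section 5.

\medskip

{\bf Remarks.} \vi The proof in \cite{EG} uses the quantum Calogero-Moser
system, its Baker-Akhiezer function $\psi$, and the fact that
$\psi(0,0)\ne0$, which is derived from \cite{DJO}. Garsia and Wallach
\cite{GW} gave an elementary deduction of freeness from the nondegeneracy
of the bilinear form on $Q_m$ defined by $\psi$; that nondegeneracy is an
input to their argument. Berest, Etingof and Ginzburg \cite{BEG} proved
freeness by decomposing $Q_m$ as a module over the spherical Cherednik
algebra. This requires the semisimplicity of category $\mathcal O$ at
integer parameters, which is obtained from the monodromy of the
Knizhnik-Zamolodchikov (KZ) connection and the Hecke algebra (see
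\cite{GGOR}).

\vii The closest earlier work is that of Berest and Chalykh \cite{BC}, who
extended the method of \cite{BEG} to complex reflection groups. The modules
$\Q(E)$ of Section 2 and the two lemmas about them are theirs; we include
the proofs. They also obtained the statement of Proposition \ref{basis},
using category $\mathcal O$. The determinant test that we use to prove it
is a version of Saito's criterion \cite{Sa}, \cite{Zi}.

\viii The step which appears to be new is the count in Section 3. It
produces a basis of $\Q(\tau)$, for irreducible $\tau$, directly from the
elements of lowest degree, and so replaces all the theory mentioned in
{\sf (i)}. We do not even need the commutativity of Dunkl operators.

\section{Vector-valued quasiinvariants}

Let $E$ be a finite dimensional complex representation of $W$. We view
elements of $\C[V]\otimes E$ as polynomial maps $f:V\to E$. An element
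$w\in W$ can act either on the values of $f$ alone, or on both the values
and the argument:
$$
(wf)(x)=w(f(x)),\qquad {}^wf(x)=w(f(w^{-1}x)).
$$
Invariants and subrepresentations of $\C[V]\otimes E$ are always taken with
respect to the second action. Following \cite{BC}, put
$$
\Q(E)=\{f\in\C[V]\otimes E\ :\ \alpha_s^{2m_s}\text{ divides }(1-s)f
\text{ for all }s\in\Sigma\}.
$$
This is a graded $\C[V]$-submodule of $\C[V]\otimes E$. It contains
$\prod_s\alpha_s^{2m_s}\otimes E$, so it is nonzero if $E\neq 0$. It is
$W$-stable, because $(1-s)\,{}^wf={}^w((1-w^{-1}sw)f)$.

\begin{lemma}\label{inv}
$\Q(E)^W=(Q_m\otimes E)^W$.
\end{lemma}

\begin{proof}
If $f$ is invariant, then $(1-s)f(x)=f(x)-f(sx)$. The right side is odd
under $x\mapsto sx$, so it is divisible by $\alpha_s^{2m_s}$ if and only if
it is divisible by $\alpha_s^{2m_s+1}$.
\end{proof}

For $\xi\in V$, the {\it Dunkl operator} \cite{Du} on $E$-valued rational
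functions is
\begin{equation}\label{dunkl}
D_\xi f=\partial_\xi f-\sum_{s\in\Sigma}m_s\,\alpha_s(\xi)\,
\frac{f-{}^sf}{\alpha_s}.
\end{equation}
It lowers the degree of a homogeneous function by one.

\begin{lemma}\label{stable}
$D_\xi\Q(E)\subset\Q(E)$.
\end{lemma}

\begin{proof}
Let $f\in\Q(E)$. If $m_s>0$, then both terms on the right side of
$$
f(x)-{}^sf(x)=\bigl(f(x)-f(sx)\bigr)+(1-s)f(sx)
$$
are divisible by $\alpha_s$. Thus every term of (\ref{dunkl}) is a
polynomial.

Fix $s\in\Sigma$ and apply $1-s$ to (\ref{dunkl}). The term indexed by a
reflection $t\ne s$ becomes divisible by $\alpha_s^{2m_s}$, since
$f-{}^tf\in\Q(E)$ and $\alpha_t$ is coprime to $\alpha_s$. To treat the two
remaining terms, write $g=(1-s)f=\alpha_s^{2m_s}h$, with $h$ polynomial.
Then $(1-s)\,{}^sf(x)=-g(sx)$, so these terms give
$$
\partial_\xi g-m_s\alpha_s(\xi)\frac{g(x)+g(sx)}{\alpha_s}
=\alpha_s^{2m_s}\left(\partial_\xi h
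+m_s\alpha_s(\xi)\frac{h(x)-h(sx)}{\alpha_s}\right).
$$
The expression in parentheses is a polynomial.
\end{proof}

\section{Elements of lowest degree}

Call a subspace $U\subset\C[V]\otimes E$ {\it singular} if it is $W$-stable
and is killed by all the $D_\xi$. Fix a regular point $x_0\in V$, and write
$U(x_0)=\{f(x_0):f\in U\}$.

\begin{lemma}\label{values}
If $U$ is singular, then $U(x_0)$ contains $f(x)$ for all $f\in U$ and
$x\in V$, and is a subrepresentation of $E$.
\end{lemma}

\begin{proof}
Let $\lambda\in E^*$ vanish on $U(x_0)$. The polynomials $\lambda(f)$,
$f\in U$, then vanish at $x_0$. They satisfy
$$
\partial_\xi\lambda(f)=\sum_{s\in\Sigma}m_s\,
\frac{\alpha_s(\xi)}{\alpha_s}\,\lambda(f-{}^sf),
$$
where $f-{}^sf\in U$ and $\alpha_s(x_0)\ne0$. So if all of them vanish at
$x_0$ to order at least $r$, the same holds for their first derivatives,
and hence they vanish to order at least $r+1$. By induction they are zero.
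This proves the first claim. The second follows, since
$w(f(x_0))={}^wf(wx_0)$.
\end{proof}

Let $\Irr W$ be a set of representatives of the isomorphism classes of
irreducible complex representations of $W$. For each $\tau\in\Irr W$, choose
an irreducible subrepresentation $U_\tau$ of the lowest nonzero homogeneous
component of $\Q(\tau)$. The operators $D_\xi$ preserve $\Q(\tau)$ and lower
degrees, so $U_\tau$ is singular. Define $\tau'\in\Irr W$ by
$\tau'\cong U_\tau$.

The next proposition is the main point of the paper.

\begin{proposition}\label{count}
The map $\tau\mapsto\tau'$ is a permutation of $\Irr W$. Evaluation at $x_0$
is an isomorphism of vector spaces $U_\tau\to\tau$; in particular,
$\dim\tau'=\dim\tau$.
\end{proposition}

\begin{proof}
Let $\sigma$ lie in the image of this map, and let $\tau_1,\dots,\tau_k$ be
all its preimages. Choose isomorphisms of representations
$\phi_i:\sigma\to U_{\tau_i}$. Put $E=\tau_1\oplus\dots\oplus\tau_k$. Then
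$$
U=\{(\phi_1v,\dots,\phi_kv):v\in\sigma\}\subset\C[V]\otimes E
$$
is a singular subspace of dimension $\dim\sigma$. By Lemma \ref{values},
$U(x_0)$ is a subrepresentation of $E$ with nonzero projection to each
$\tau_i$. The $\tau_i$ are irreducible and pairwise nonisomorphic, so
$U(x_0)=E$. Therefore
$$
\dim\sigma\ \ge\ \sum_{\tau:\ \tau'=\sigma}\dim\tau.
$$
Add these inequalities over all $\sigma$ in the image. On the right, each
element of $\Irr W$ contributes its dimension exactly once. On the left,
only the elements of the image do. Hence the image is all of $\Irr W$, and
every one of the inequalities is an equality. So the map is bijective, and
the surjection $U_\tau\to U_\tau(x_0)=\tau$ is a map between spaces of equal
dimension.
\end{proof}

\section{Proof of Theorem \ref{free}}

The element $z=\sum_sm_s(1-s)$ is central in $\C W$. Let $c(\tau)$ be the
scalar by which it acts on $\tau\in\Irr W$.

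\begin{proposition}\label{basis}
The space $U_\tau$ lies in degree $c(\tau')=c(\tau)$, and multiplication
$\C[V]\otimes U_\tau\to\Q(\tau)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\xi_i$ be a basis of $V$, with dual coordinates $x_i$. For
$0\ne f\in U_\tau$, Euler's identity gives
$$
0=\sum_ix_iD_{\xi_i}f=(\deg f)f-\sum_sm_s(f-{}^sf)
=\bigl(\deg f-c(\tau')\bigr)f.
$$
So $U_\tau$ lies in degree $c(\tau')$.

Let $r=\dim\tau$, and let $r_s$ be the multiplicity of the eigenvalue $-1$
of $s$ on $\tau$. For any $f_1,\dots,f_r\in\Q(\tau)$, the polynomial
$\det(f_1,\dots,f_r)$ is divisible by
$$
\Delta_\tau=\prod_{s\in\Sigma}\alpha_s^{2m_sr_s}.
$$
Indeed, in a basis of $\tau$ consisting of eigenvectors of $s$, the matrix
with columns $f_1,\dots,f_r$ has $r_s$ rows divisible by $\alpha_s^{2m_s}$.
Note that $\deg\Delta_\tau=\operatorname{tr}(z|_\tau)=r\,c(\tau)$.

By Proposition \ref{count}, a basis of $U_\tau$ has $r$ elements
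$u_1,\dots,u_r$, and $\det(u_1,\dots,u_r)$ is nonzero at $x_0$. This
determinant has degree $r\,c(\tau')$, so $c(\tau')\ge c(\tau)$. But
$\sum_\tau c(\tau')=\sum_\tau c(\tau)$, because $\tau\mapsto\tau'$ is a
permutation. Hence $c(\tau')=c(\tau)$ for every $\tau$, and
$\det(u_1,\dots,u_r)$ is a nonzero constant multiple of $\Delta_\tau$.

By Cramer's rule, any $f\in\Q(\tau)$ can be written uniquely as
$\sum_ig_iu_i$ with rational coefficients, namely
$$
g_i=\frac{\det(u_1,\dots,u_{i-1},f,u_{i+1},\dots,u_r)}
{\det(u_1,\dots,u_r)}.
$$
The numerator is divisible by $\Delta_\tau$, so $g_i\in\C[V]$.
\end{proof}

The isomorphism of Proposition \ref{basis} respects the grading and the
action of $W$. Taking invariants, and using Lemma \ref{inv} and (C1), we
obtain isomorphisms of graded $A$-modules
$$
(Q_m\otimes\tau)^W=\Q(\tau)^W\cong(\C[V]\otimes U_\tau)^W
\cong A\otimes(H\otimes U_\tau)^W.
$$
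The isotypic decomposition of $Q_m$ now reads
\begin{equation}\label{decomp}
Q_m\cong\bigoplus_{\tau}\tau^*\otimes(Q_m\otimes\tau)^W
\cong A\otimes\bigoplus_{\tau}\tau^*\otimes(H\otimes U_\tau)^W.
\end{equation}
Since $H$ is the regular representation,
$\dim(H\otimes U_\tau)^W=\dim U_\tau=\dim\tau$. Thus $Q_m$ is a free graded
$A$-module of rank $\sum_\tau(\dim\tau)^2=N$, and $\dim R_m=N$.

If $T$ is a graded complement of $I_m$, then $A\otimes T\to Q_m$ is
surjective, by induction on the degree. Both sides have Poincar\'e series
$P_A(t)P_{R_m}(t)$, so the map is bijective. Theorem \ref{free} is proved.
\qed

\medskip

The decomposition (\ref{decomp}) also gives the degrees of the generators,
which were first found in \cite{FeV} and \cite{EG}. Let $K_\sigma(t)$ be the
Poincar\'e polynomial of $(H\otimes\sigma)^W$, for $\sigma\in\Irr W$.

\begin{corollary}\label{degrees}
One has $P_{R_m}(t)=\sum_\sigma(\dim\sigma)\,t^{c(\sigma)}K_\sigma(t)$. The
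degrees of the elements of a homogeneous $A$-basis of $Q_m$ add up to
$Nd/2$.
\end{corollary}

\begin{proof}
The formula follows from (\ref{decomp}) by indexing the sum by
$\sigma=\tau'$. The sum of the degrees is $P_{R_m}'(1)$. As
$K_\sigma(1)=\dim\sigma$ and $\sum_\sigma(\dim\sigma)K_\sigma=P_H$, we have
$$
P_{R_m}'(1)=\sum_\sigma(\dim\sigma)^2c(\sigma)+P_H'(1).
$$
The first term is the trace of $z$ in the regular representation, which is
$N\sum_sm_s$. By (C1), $P_H(t)=\prod_i(1+t+\dots+t^{d_i-1})$ and $P_H(1)=N$.
So the second term is $\frac N2\sum_i(d_i-1)=\frac N2|\Sigma|$, by (C2).
\end{proof}

{\bf Remark.} On a singular subspace, the equations $D_\xi f=0$ are a form
of the KZ equations. By \cite{BC}, the permutation $\tau\mapsto\tau'$ is a
{\it KZ twist}; these twists were defined by Opdam \cite{Op} by means of
monodromy. The permutation need not be the identity. For instance, it moves
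the reflection representation of the dihedral group of order $12$ when the
multiplicities are $2$ and $1$; see \cite{AEFY}, Section 3.

\section{Proof of Theorem \ref{gor}}

Put $\delta=\prod_s\alpha_s^{2m_s+1}$, a polynomial of degree $d$. Since
${}^w\alpha_s=\pm\alpha_{wsw^{-1}}$, the product $\prod_s\alpha_s^{2m_s}$ is
invariant. So ${}^w\delta=\det(w)\delta$ by (C2), and $\delta\in Q_m$.
Conversely, if $a\in Q_m$ transforms by the character $\det$, then
$2a=a-{}^sa$ is divisible by $\alpha_s^{2m_s+1}$ for every $s$, and hence
$a\in\delta A$. We may therefore define
$$
\ell:Q_m\to A,\qquad
\ell(q)=\frac1\delta\sum_{w\in W}\det(w)\,{}^wq.
$$
This map is $A$-linear and homogeneous of degree $-d$. For $m=0$ it is, up
to a scalar, the top divided difference operator of Demazure \cite{De}.

\begin{proposition}\label{perfect}
The pairing $(p,q)\mapsto\ell(pq)$ is perfect, i.e.\ it induces an
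isomorphism of $Q_m$-modules $Q_m\cong\Hom_A(Q_m,A)$.
\end{proposition}

\begin{proof}
Given $0\ne q\in Q_m$, take $p=\delta\prod_{w\ne1}{}^wq\in Q_m$. Then
$\ell(pq)=N\prod_{w\in W}{}^wq\ne0$. So the pairing has zero kernel, and its
Gram determinant $\det(\ell(t_it_j))$ in a homogeneous $A$-basis
$t_1,\dots,t_N$ of $Q_m$ is nonzero. This determinant is homogeneous of
degree $2\sum_i\deg t_i-Nd$, which is $0$ by Corollary \ref{degrees}. Hence
it is a nonzero constant.
\end{proof}

Reducing $\ell$ modulo $A_+$, we obtain a linear form $\bar\ell:R_m\to\C$
which vanishes in all degrees other than $d$. By Proposition \ref{perfect},
the form $\bar\ell(pq)$ on $R_m$ is nondegenerate. It therefore puts
$R_m\langle j\rangle$ and $R_m\langle d-j\rangle$ in duality, for every $j$.
Taking $j=0$, we see that $R_m\langle d\rangle$ is one dimensional and that
$\bar\ell$ identifies it with $\C$. This gives {\sf (i)} and the perfect
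pairings of {\sf (ii)}. These pairings show that $P_{R_m}$ is palindromic of
degree $d$, and that the socle of $R_m$ is the line $R_m\langle d\rangle$.
So $R_m$ is Gorenstein.

For {\sf (iii)}, let $M$ be any $Q_m$-module. Proposition \ref{perfect}
gives a natural isomorphism $\Hom_{Q_m}(M,Q_m)\cong\Hom_A(M,A)$. By Theorem
\ref{free}, a free resolution of $M$ over $Q_m$ is also a free resolution
over $A$. Hence $\Ext^i_{Q_m}(M,Q_m)\cong\Ext^i_A(M,A)$, which is zero for
$i>n$. So the Noetherian ring $Q_m$ has finite injective dimension over
itself, and is therefore Gorenstein. \qed

\footnotesize{
\begin{thebibliography}{GGOR}

\bibitem[AEFY]{AEFY} T. Abe, N. Enomoto, M. Feigin, M. Yoshinaga,
{\it Free reflection multiarrangements and quasi-invariants},
arXiv:2112.06738.

\bibitem[BC]{BC} Yu. Berest, O. Chalykh,
{\it Quasi-invariants of complex reflection groups},
Compos. Math. {\bf 147} (2011), 965--1002; arXiv:0912.4518.

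\bibitem[BEG]{BEG} Yu. Berest, P. Etingof, V. Ginzburg,
{\it Cherednik algebras and differential operators on quasi-invariants},
Duke Math. J. {\bf 118} (2003), 279--337; arXiv:math/0111005.

\bibitem[CV]{CV} O. Chalykh, A. Veselov,
{\it Commutative rings of partial differential operators and Lie algebras},
Comm. Math. Phys. {\bf 126} (1990), 597--611.

\bibitem[Ch]{Ch} C. Chevalley,
{\it Invariants of finite groups generated by reflections},
Amer. J. Math. {\bf 77} (1955), 778--782.

\bibitem[De]{De} M. Demazure,
{\it Invariants sym\'etriques entiers des groupes de Weyl et torsion},
Invent. Math. {\bf 21} (1973), 287--301.

\bibitem[Du]{Du} C. Dunkl,
{\it Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. {\bf 311} (1989), 167--183.

\bibitem[DJO]{DJO} C. Dunkl, M. de Jeu, E. Opdam,
{\it Singular polynomials for finite reflection groups},
Trans. Amer. Math. Soc. {\bf 346} (1994), 237--256.

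\bibitem[EG]{EG} P. Etingof, V. Ginzburg,
{\it On $m$-quasiinvariants of a Coxeter group},
Mosc. Math. J. {\bf 2} (2002), 555--566; arXiv:math/0106175.

\bibitem[FV]{FV} M. Feigin, A. Veselov,
{\it Quasiinvariants of Coxeter groups and $m$-harmonic polynomials},
Int. Math. Res. Not. (2002), no. 10, 521--545; arXiv:math-ph/0105014.

\bibitem[FeV]{FeV} G. Felder, A. Veselov,
{\it Action of Coxeter groups on $m$-harmonic polynomials and KZ equations},
Mosc. Math. J. {\bf 3} (2003), 1269--1291; arXiv:math/0108012.

\bibitem[GW]{GW} A. Garsia, N. Wallach,
{\it Some new applications of orbit harmonics},
S\'em. Lothar. Combin. {\bf 50} (2005), Article B50j.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier,
{\it On the category $\mathcal O$ for rational Cherednik algebras},
Invent. Math. {\bf 154} (2003), 617--651; arXiv:math/0212036.

\bibitem[Hu]{Hu} J. Humphreys,
{\it Reflection groups and Coxeter groups},
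Cambridge University Press, 1990.

\bibitem[Op]{Op} E. Opdam,
{\it A remark on the irreducible characters and fake degrees of finite real
reflection groups}, Invent. Math. {\bf 120} (1995), 447--454.

\bibitem[Sa]{Sa} K. Saito,
{\it Theory of logarithmic differential forms and logarithmic vector
fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 265--291.

\bibitem[Zi]{Zi} G. Ziegler,
{\it Multiarrangements of hyperplanes and their freeness},
Contemp. Math. {\bf 90} (1989), 345--359.

\end{thebibliography}
}

\end{document}
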